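# A short proof of scattering for a weakly dissipative cubic Schrödinger system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Nishii, Sagawa and Sunagawa proved that small solutions of a two-component dissipative cubic Schrödinger system on the line are asymptotically free, and that the Fourier transforms of the two scattering states have product zero. We give a short, self-contained proof. One pointwise inequality yields the a priori bound, the convergence of the profiles and the vanishing of their product. No conserved quantity or case distinction is used. The proof needs one derivative less on the data and applies to any number of components.

## 1. Introduction

Let $U(t)=e^{it\partial_x^2/2}$ and $\mathcal Ff(\xi)=\hat f(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f(x)\,dx$. We write $|\cdot|$ for the Euclidean norm on $\mathbb C^n$ and $\|\cdot\|_p$ for the norm of $L^p(\mathbb R;\mathbb C^n)$. The space $H^{1,1}$ consists of those $f$ with $\langle x\rangle f\in H^1$, where $\langle x\rangle=(1+x^2)^{1/2}$.

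### Previous results

Consider the system
$$
i\partial_tu_1+\tfrac12\partial_x^2u_1=-i|u_2|^2u_1,\qquad
i\partial_tu_2+\tfrac12\partial_x^2u_2=-i|u_1|^2u_2,\qquad u(0)=\varphi, \tag{1}
$$
for $t>0$ and $x\in\mathbb R$.

**Theorem A** (Li–Nishii–Sagawa–Sunagawa [1, Theorem 1.1]). *Let $\varphi$ be sufficiently small in $H^2\cap H^{1,1}$, and let $u\in C([0,\infty);H^2\cap H^{1,1})$ solve (1). Then there is $\varphi^+\in L^2$ with $\hat\varphi^+\in L^\infty$ such that $\|u(t)-U(t)\varphi^+\|_2\to0$ as $t\to\infty$. Moreover $\hat\varphi_1^+(\xi)\hat\varphi_2^+(\xi)=0$ for all $\xi\in\mathbb R$.*

Global existence and $t^{-1/2}$ decay of small solutions were known for larger classes of systems, by Kim [4] and Li–Sunagawa [5]. Those results do not give the asymptotics of (1).

The only proof of Theorem A that I know is the original one, on which the sequel [2] and the survey [3] also rely. It studies the profile $\alpha=\mathcal FU(-t)u$ in four stages.

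1. It takes from the argument of [5] the bounds $\|u\|_{H^2}+\|(x+it\partial_x)u\|_{H^1}\lesssim\langle t\rangle^\gamma$, with $\gamma$ small, and $|\alpha|\lesssim\langle\xi\rangle^{-1}$.
2. It proves a remainder estimate with weight $\langle\xi\rangle$ for the profile equation.
3. It shows that $|\alpha_1|^2-|\alpha_2|^2$ is almost conserved and has a limit $m(\xi)$.
4. It treats the cases $m(\xi)>0$, $m(\xi)<0$ and $m(\xi)=0$ separately. When $m\ne0$, it proves power decay of one component and applies an ODE lemma from [6] to the other. When $m=0$, it applies a logarithmic decay lemma from [7].

### What is new

We regard each component of the profile as a solution of a scalar *linear* equation $y'+Vy=R$ with $V\ge0$. Differentiating $|y|$, rather than $|y|^2$, gives
$$
|y(s)|+\int_0^sV|y|\le|y(0)|+\int_0^s|R|.
$$
The first term on the left gives the a priori bound. The second says that the long-range term $Vy$ is itself absolutely integrable in time. Hence $y$ converges, and any limit of $V|y|$ is zero. These are the two assertions of Theorem A.

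This removes stages 3 and 4 entirely, together with both ODE lemmas. Stages 1 and 2 are replaced by one first-order estimate, which we prove in full. Since the symmetry of (1) plays no role, the same argument treats
$$
i\partial_tu_j+\tfrac12\partial_x^2u_j=-iV_j(u)u_j,\qquad V_j(u)=\sum_{k=1}^nc_{jk}|u_k|^2,\qquad u(0)=\varphi, \tag{2}
$$
for $1\le j\le n$ and arbitrary constants $c_{jk}\in[0,1]$. Let $\Sigma$ be the space with norm $\|f\|_\Sigma=\|f\|_2+\|f'\|_2+\|xf\|_2$.

**Theorem B.** *Let $\delta:=\|\varphi\|_\Sigma\le1/30$, and let $u\in C([0,\infty);\Sigma)$ solve (2). Then the limit*
$$
\hat\varphi^+(\xi):=\lim_{t\to\infty}\mathcal F[U(-t)u(t)](\xi)
$$
*exists for every $\xi$ and defines a function in $L^2\cap L^\infty$. Moreover*
$$
\lim_{t\to\infty}\|u(t)-U(t)\varphi^+\|_2=0,\qquad
c_{jk}\,\hat\varphi_j^+(\xi)\,\hat\varphi_k^+(\xi)=0\quad\text{for all }j,k,\xi.
$$

The space $H^2\cap H^{1,1}$ embeds continuously in $\Sigma$. So Theorem A follows by taking $n=2$, $c_{12}=c_{21}=1$ and $c_{11}=c_{22}=0$. Both theorems take the solution as given. For completeness, Section 3 shows that its existence follows from the same estimates.

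Several standard ideas are retained. The profile, the use of the factorization of $U(t)$, estimate (4) below and the scheme of the continuity argument go back to Hayashi–Naumkin [8]. Kim [4] uses them for dissipative systems in $\Sigma$. The pseudoconformal change of variables with a shifted time origin is classical; see Cazenave–Weissler [9]. As in [1], we pass from pointwise to $L^2$ convergence by dominated convergence.

## 2. Proof of Theorem B

From now on a prime denotes the derivative in the space or frequency variable, and $p$ is either $2$ or $\infty$. We use three elementary inequalities for $f\in H^1(\mathbb R;\mathbb C^n)$. The first is the usual
$$
\|f\|_\infty^2\le\|f\|_2\|f'\|_2. \tag{3}
$$
The second is
$$
\|(U(h)-1)f\|_p\le2h^{1/4}\|f'\|_2\qquad(0<h\le1). \tag{4}
$$
Indeed, $|e^{-ih\eta^2/2}-1|\le\min(2,h\eta^2/2)\le h^{1/2}|\eta|$. By Plancherel's theorem, $g=(U(h)-1)f$ satisfies $\|g\|_2\le h^{1/2}\|f'\|_2$ and $\|g'\|_2\le2\|f'\|_2$. Now apply (3).

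For the third, put $V=\operatorname{diag}(V_1,\dots,V_n)$. Since $0\le V_j(f)\le|f|^2$ and $|(V_j(f))'|\le2|f||f'|$, we have
$$
\|(V(f)f)'\|_2\le3\|f\|_\infty^2\|f'\|_2. \tag{5}
$$

### Step 1. The profile equation

Put $\tau=1+t=e^s$, so that $s\ge0$, and define
$$
(\Lambda f)(x)=(i\tau)^{-1/2}e^{ix^2/(2\tau)}f(x/\tau),\qquad W=U(e^{-s}).
$$
Expanding the square in the kernel $(2\pi i\tau)^{-1/2}e^{i(x-y)^2/(2\tau)}$ of $U(\tau)$ gives
$$
U(\tau)=\Lambda\,\mathcal F\,e^{iy^2/(2\tau)}=\Lambda W^{-1}\mathcal F.
$$
Define the rescaled solution $v$ and the profile $a$ by
$$
v(s)=\Lambda^{-1}u(t),\qquad a(s)=Wv(s)=\mathcal FU(-\tau)u(t)=e^{i\xi^2/2}\mathcal FU(-t)u(t). \tag{6}
$$
Equation (2) says that $\partial_t[U(-\tau)u]=-U(-\tau)[V(u)u]$. Since $\partial_s=\tau\partial_t$ and $V(u)u=\tau^{-1}\Lambda[V(v)v]$, it becomes
$$
\partial_sa=-W[V(v)v]. \tag{7}
$$
Equivalently,
$$
\partial_sa+V(v)a=R,\qquad R:=V(v)(W-1)v-(W-1)[V(v)v]. \tag{8}
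$$
The group $U$ is strongly continuous on $\Sigma$ and on $H^1$, and $\mathcal F$ preserves $\Sigma$. So $a$, $v$ and $R$ are continuous in $s$ with values in $H^1$, and $a$ is $C^1$ by (7). In particular, (8) is an ordinary differential equation at every fixed $\xi$.

### Step 2. The key inequality

Fix $\xi$ and $j$. The function $s\mapsto|a_j(s,\xi)|$ is locally Lipschitz, and
$$
\partial_s|a_j|+V_j(v)|a_j|\le|R_j|\qquad\text{for almost every }s>0.
$$
Where $a_j\ne0$, this follows by multiplying the $j$-th component of (8) by $\overline{a_j}/|a_j|$ and taking real parts. Where $a_j=0$, the derivative of $|a_j|$ vanishes if it exists. Integration gives
$$
\boxed{\;|a_j(s,\xi)|+\int_0^sV_j(v(r,\xi))\,|a_j(r,\xi)|\,dr\le|a_j(0,\xi)|+\int_0^s|R_j(r,\xi)|\,dr.\;} \tag{9}
$$
Dropping the integral on the left and using the triangle inequality in $\mathbb R^n$, we also get
$$
|a(s,\xi)|\le|a(0,\xi)|+\int_0^s|R(r,\xi)|\,dr. \tag{10}
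$$

### Step 3. The remainder is integrable

The operator $W$ is unitary and commutes with differentiation, so $\|a\|_2=\|v\|_2$ and $\|a'\|_2=\|v'\|_2$. Since $v(0)=i^{1/2}e^{-ix^2/2}\varphi$, these norms are at most $\delta$ at $s=0$. By (3), so are $\|a(0)\|_\infty$ and $\|v(0)\|_\infty$.

Suppose that $\|v(s)\|_\infty\le1/6$ on an interval $[0,S]$. On that interval, (7) and (5) give
$$
\|v'(s)\|_2\le\delta+\frac1{12}\int_0^s\|v'(r)\|_2\,dr.
$$
Hence $\|v'(s)\|_2\le\delta e^{s/12}$ by Gronwall's inequality. Now apply (4), with $h=e^{-s}$, to $v$ and to $V(v)v$. Using (5) and the definition of $R$, we obtain
$$
\|a-v\|_p\le2\delta e^{-s/6},\qquad
\|R\|_p\le(1+3)\|v\|_\infty^2\cdot2\delta e^{-s/6}\le\tfrac29\delta e^{-s/6}. \tag{11}
$$
By (10) and (11),
$$
\|v(s)\|_\infty\le\|a(s)\|_\infty+2\delta\le\delta+\tfrac43\delta+2\delta=\tfrac{13}3\delta<\tfrac16. \tag{12}
$$
The continuous function $\|v(s)\|_\infty$ starts below $1/6$, and (12) shows that it can never reach $1/6$. Therefore (11) and (12) hold for all $s\ge0$.

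### Step 4. Conclusion

Set
$$
G(\xi)=|a(0,\xi)|+\int_0^\infty|R(s,\xi)|\,ds.
$$
By (11) and Minkowski's inequality, $G(\xi)\le7\delta/3$ for every $\xi$, and $\|G\|_2\le7\delta/3$. By (10) and (9),
$$
|a(s,\xi)|\le G(\xi),\qquad\int_0^\infty V_j(v(s,\xi))\,|a_j(s,\xi)|\,ds\le G(\xi). \tag{13}
$$

*Scattering.* By (8) and (13), $\int_0^\infty|\partial_sa_j(s,\xi)|\,ds\le2G(\xi)$. Thus $a(s,\xi)$ has a limit $a^+(\xi)$ for every $\xi$. Since $|a|\le G$, we have $a^+\in L^2\cap L^\infty$, and $a(s)\to a^+$ in $L^2$ by dominated convergence. By (6), the limit in the theorem is $\hat\varphi^+=e^{-i\xi^2/2}a^+$, and
$$
\|u(t)-U(t)\varphi^+\|_2=\|a(s)-a^+\|_2\to0.
$$

*Vanishing of the products.* By (11), $v(s,\xi)$ also tends to $a^+(\xi)$. So the integrand in (13) tends to
$$
\sum_kc_{jk}\,|a_k^+(\xi)|^2\,|a_j^+(\xi)|.
$$
The integral is finite, so this limit is zero. Every summand is nonnegative, and therefore $c_{jk}\hat\varphi_j^+(\xi)\hat\varphi_k^+(\xi)=0$ for all $j$, $k$ and $\xi$. ∎

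## 3. Two complements

Neither of the following is used in the proof above.

**Existence of the solution.** Let $E$ be $\Sigma$ or $H^2\cap H^{1,1}$, and let $\varphi\in E$ satisfy $\|\varphi\|_\Sigma\le1/30$. Then (2) has a unique solution in $C([0,\infty);E)$.

To see this, note that $U$ is a strongly continuous group on $E$, because $xU(t)=U(t)(x-it\partial_x)$. Since $E$ is an algebra under componentwise multiplication, $f\mapsto V(f)f$ is Lipschitz on bounded subsets of $E$. The contraction principle gives a unique maximal solution, whose $E$-norm is unbounded if its lifespan is finite. The Leibniz rule gives
$$
\|V(f)f\|_E\le C\|f\|_\infty^2\|f\|_E,
$$
where for the second derivative one uses the Gagliardo–Nirenberg inequality $\|f'\|_4^2\le C\|f\|_\infty\|f''\|_2$.

Steps 1–3 apply on the maximal interval of existence, and (12) gives $\|u(t)\|_\infty\le\frac{13}3\delta(1+t)^{-1/2}$ there. Duhamel's formula and Gronwall's inequality then bound $\|u(t)\|_E$ on bounded time intervals. Hence the solution is global.

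**Which component survives.** For system (1), our estimates also recover the main theorem of the sequel [2]. By (8),
$$
\partial_s(|a_1|^2-|a_2|^2)=2\bigl(|v_1|^2|a_2|^2-|v_2|^2|a_1|^2\bigr)+2\operatorname{Re}\bigl(\overline{a_1}R_1-\overline{a_2}R_2\bigr).
$$
The first bracket on the right vanishes when $v=a$. By (11) and (12), we have $|a|+|v|=O(\delta)$, $|a-v|=O(\delta e^{-s/6})$ and $|R|=O(\delta^3e^{-s/6})$. So the right side is $O(\delta^4e^{-s/6})$, uniformly in $\xi$. Since $|a_j(0,\xi)|=|\hat\varphi_j(\xi)|$, integration gives
$$
m:=|\hat\varphi_1^+|^2-|\hat\varphi_2^+|^2=|\hat\varphi_1|^2-|\hat\varphi_2|^2+O(\delta^4)
$$
uniformly on $\mathbb R$. Since $\hat\varphi_1^+\hat\varphi_2^+=0$, we also have $|\hat\varphi_1^+|^2=\max(m,0)$ and $|\hat\varphi_2^+|^2=\max(-m,0)$. Thus the three alternatives of [1] follow from Theorem B.
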